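\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hX}{\widehat{X}}

\title{Strong property (T) and locally finite hyperbolic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a group with Lafforgue's strong property (T) that acts properly and non-elementarily on a locally finite hyperbolic graph, and we show that this cannot happen if the valence of the graph grows subexponentially. The fixed point property on all $L^p$-spaces, in contrast, is compatible with arbitrarily slow growth of the valence.
\end{abstract}

\maketitle

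\section*{Introduction}
Strong property (T) was defined by V. Lafforgue in \cite{La}. It asks for a Kazhdan projection for all Hilbert space representations whose norm grows at a small exponential rate, and not only for the unitary ones (Definition \ref{def:strong}). Higher rank lattices have it \cite{La,dlS}. Unlike Kazhdan's property, it conflicts with negative curvature: Lafforgue proved that a group with strong property (T) has bounded orbits on every hyperbolic graph of \emph{bounded} valence. Fixed point properties on $L^p$-spaces behave similarly, since a group acting properly on such a graph acts properly on an $\ell^p$-space for large $p$, by the work of G. Yu \cite{Yu} and of A. Alvarez and V. Lafforgue \cite{AL}.

Both phenomena persist for non-elementary relatively hyperbolic groups, whose cusped graphs are locally finite but have unbounded valence. These groups fail strong property (T) by a theorem of H. Lajoinie-Mazel \cite{LM}, and act without fixed point on some $\ell^p$-space by \cite{Ge,Pu}. Moreover T. Haettel \cite{Ha} showed that higher rank lattices act elementarily on every hyperbolic space. This suggests that the bound on the valence could be dropped as soon as the action is non-elementary. We show that it cannot, even for proper actions. For a connected locally finite graph with base vertex $o$, let $D(r)$ be the largest valence of a vertex at distance at most $r$ from $o$.

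\begin{thm}\label{main}
There is a finitely generated torsion-free group $G$ that acts properly and non-elementarily on a locally finite hyperbolic graph, and that has strong property (T) with respect to $L^p$-spaces for every $1<p<\infty$. The graph satisfies $\log\log D(r)=O(r)$. If torsion is allowed, $G$ can be chosen to contain any given countable group.
\end{thm}

In particular $G$ is a non-elementary convergence group \cite{Bow}. The valence in this example grows fast, and some fast growth is necessary, because Lafforgue's obstruction reaches well beyond bounded valence.

\begin{thm}\label{slow}
Let $G$ be a finitely generated group acting on a connected locally finite hyperbolic graph with at least two limit points. Assume that $\log D(r)=o(r)$. Then for every $\varepsilon>0$, $G$ has an affine action on a Hilbert space with no fixed point, whose linear part satisfies $\|\pi(g)\|=O(e^{\varepsilon|g|})$. In particular $G$ does not have strong property (T).
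\end{thm}

Yu's theorem has no such extension.

\begin{thm}\label{flp}
Let $\omega:\N\to[1,\infty)$ be non-decreasing and unbounded. There is a finitely generated group acting properly and non-elementarily on a hyperbolic graph with $D(r)=O(\omega(r))$, all of whose uniformly Lipschitz affine actions on $L^p$-spaces, $1<p<\infty$, have fixed points.
\end{thm}

The closest earlier result that we know is due to A. Minasyan and D. Osin \cite{MO}. They built acylindrically hyperbolic groups with the fixed point property for isometric actions on all $L^p$-spaces. Convergence groups form a much smaller class (non-elementary ones are acylindrically hyperbolic by \cite{Su}), and \cite{MO} does not address strong property (T). We do not know where the threshold for strong property (T) lies between subexponential and doubly exponential valence.

Here is how the examples are found. The construction of Rips \cite{Ri} gives a hyperbolic group that maps onto $\Z$ with finitely generated kernel $N$. Its Cayley graph is a stack of Cayley graphs of $N$, so every level carries the whole group $N$. A relation imposed at a remote level leaves the valence of the other levels unchanged. We impose at level $j$ the relations of a triangle complex whose links are better and better expanders. Accumulating spectral gaps in this way is an idea of Gromov \cite{Gr}, used for $L^p$-spaces in \cite{NS}. For strong property (T) the new generators must also be short words, of length logarithmic in their number. We take these words from a parabolic subgroup of exponential growth, whose horoballs run through all the levels.

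For Theorem \ref{slow} we start, as Lafforgue does, from norms built on the partitions of the graph given by distance functions. A change of base point now has an unbounded cost far from the orbit. We let the pieces that cause this cost fade out slowly in the word metric, and the exponential divergence of geodesics leaves enough room to do so. Theorems \ref{slow} and \ref{flp} together separate two rigidity properties.

\begin{cor}\label{sep}
There is a finitely generated group without strong property (T), all of whose uniformly Lipschitz affine actions on $L^p$-spaces, $1<p<\infty$, have fixed points.
\end{cor}

\section{Triangle complexes with expanding links}

\begin{defi}\label{def:strong}
A finitely generated group $G$, with word length $|\cdot|$, has \emph{strong property (T) with respect to $L^p$-spaces} if there is $s>0$ with the following property. For every $c\ge0$ there are finitely supported functions $m_k$ on $G$ such that $\pi(m_k)$ converges in norm to a projection onto the invariant vectors, uniformly over all representations $\pi$ on $L^p$-spaces with $\|\pi(g)\|\le e^{s|g|+c}$. \emph{Strong property (T)} is the case $p=2$.
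\end{defi}

In this section we describe finite complexes whose relations produce such sequences. They come from groups of Kac--Moody--Steinberg type, as in \cite{EJ,CCKW}.

\subsection{The complexes}
Let $q\ge300$ be a prime. Let $V$ be the additive group of polynomials of degree at most $2$ in $\F_q[t]$, and let $U=V\rtimes\F_q$, where $\F_q$ acts by translating the variable. Let $a$ generate $\F_q$, let $b=t^2\in V$, and put $A=\langle a\rangle$ and $B=\langle b\rangle$. The conjugates of $B$ are the lines $\F_q(t+s)^2$, and any three of them span $V$. Hence $a$ and $b$ generate $U$.

Let $\Theta$ be the bipartite graph with vertex set $U/A\sqcup U/B$, in which each $u\in U$ is an edge from $uA$ to $uB$. It is connected and $q$-regular, with $q^3$ vertices on each side. For a subgroup $H<U$, let $e_H$ be the operator that averages functions on $U$ over the cosets $uH$.

\begin{lemma}\label{link}
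The girth of $\Theta$ is at least $8$. If $1<p<\infty$ and $\kappa=\min\{1/p,1-1/p\}$, then $e_Ae_B-e_U$ and $e_Be_A-e_U$ have norm at most $2q^{-\kappa}$ on $\ell^p(U)$.
\end{lemma}

\begin{proof}
A cycle of length $2k$ gives a relation $\sum_{i=1}^kc_i(t+s_i)^2=0$, where all $c_i\ne0$ and cyclically consecutive $s_i$ are distinct. If $k\le3$ the $s_i$ are pairwise distinct, which is impossible.

The operator $e_Ae_Be_A-e_U$ is the product of $e_A$ and $\frac1q\sum_se_{\F_q(t+s)^2}-e_V$. A non-trivial character of $V$ is trivial on at most two of these lines. So on $\ell^2(U)$ we have $\|e_Ae_B-e_U\|^2=\|e_Ae_Be_A-e_U\|\le2/q$, and the same bound holds for the adjoint $e_Be_A-e_U$. Both operators have norm at most $2$ on $\ell^1$ and on $\ell^\infty$, and the Riesz--Thorin theorem concludes.
\end{proof}

For $i\in\Z/3$ let $g_i\in U^{\Z/3}$ have entry $a$ at place $i$, entry $b$ at place $i-1$, and entry $1$ at the remaining place. Put $Q=\langle g_0,g_1,g_2\rangle$ and $U_i=\langle g_i,g_{i+1}\rangle$. The translation part and the coefficient of $t^2$ are homomorphisms $U\to\F_q$, so the $i$-th entry of an element of $U_i$ determines the other two. Thus $U_i\cong U$.

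\begin{defi}
The complex $Z(q)$ has one triangle for each $g\in Q$. Its side of type $i$ is the coset $g\langle g_i\rangle$, and this side joins the vertex $gU_{i-1}$ of type $i-1$ to the vertex $gU_i$ of type $i$.
\end{defi}

This complex is connected, it has at most $q^{11}$ edges of each type, and all its vertex links are isomorphic to $\Theta$. Call an edge path \emph{sharp} if it uses no edge twice and any two consecutive edges are at distance at least $4$ in the link of the vertex between them. For a closed path we impose nothing between the last edge and the first.

\begin{lemma}\label{trails}
There are $300$ pairwise edge-disjoint sharp closed paths in $Z(q)$, based at one vertex, each of length at least $100$.
\end{lemma}

\begin{proof}
Tak a maximal sharp path made of edges of type $0$, and let $z$ be its last vertex. The edges of type $0$ at $z$ form one side of $\Theta$, so at least $q^3-q^2$ of them are at distance at least $4$ from the last edge. By maximality the path has used all of these. It therefore visits $z$ at least $(q^3-q^2)/2>30000$ times, and we cut it at every hundredth visit.
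\end{proof}

\subsection{Averaging over a labelled complex}
A \emph{labelling} of $Z(q)$ in a group $G$ assigns to each oriented edge $e$ an element $\gamma(e)\in G$, so that $\gamma(\bar e)=\gamma(e)^{-1}$ and the boundary of every triangle has trivial label. It is \emph{full} if the labels of the closed paths at some vertex generate $G$. The next statement adapts the method of angles between projections of \cite{DJ,Op}.

\begin{prop}\label{average}
Given a full labelling of $Z(q)$ in $G$, there are finitely supported probability measures $m_k$ on $G$ with the following property. Let $1<p<\infty$ and $M\ge1$ satisfy $960M^8\le q^{\kappa}$. Then $\pi(m_k)$ converges to a projection onto the invariant vectors, uniformly over all representations $\pi$ on $L^p$-spaces such that $\|\pi(\gamma(e))\|\le M$ for every oriented edge $e$.
\end{prop}

\begin{proof}
The labelling defines a covering $\widetilde Z\to Z(q)$ with deck group $G$ and vertex set $G\times Z(q)^{(0)}$. It is connected because the labelling is full. Let $\pi$ act on $E$, and let $W$ be the space of $G$-equivariant maps from the triangles of $\widetilde Z$ to $E$.

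Define an isomorphism $J_i:W\to\ell^p(Q,E)$ by evaluating on the triangles whose vertex of type $i$ lies in $\{1\}\times Z(q)^{(0)}$, and give $W$ the norm $\|J_0f\|$. For $i\ne j$ the operator $J_iJ_j^{-1}$ is diagonal, with entries of the form $\pi(\gamma(e))$. Its norm is thus at most $M$.

Let $P_i$ average over the triangles that share a side of type $i$. Let $P_{ij}$ average over the triangles that share the vertex where the sides of types $i$ and $j$ meet. In the coordinates attached to the type of that vertex, $P_i$, $P_j$ and $P_{ij}$ are the operators $e_A$, $e_B$ (in some order) and $e_U$ on each coset. Put $N=M^2$ and $\eta=2Nq^{-\kappa}$. Lemma \ref{link} and Fubini's theorem give
\[
\|P_i\|\le N,\qquad \|P_iP_j-P_{ij}\|\le\eta,
\]
and our assumption reads $480\eta N^3\le1$.

Set $\Delta(f)=\max_i\|f-P_if\|$. We have
\[
f-P_{ij}f=(f-P_iP_jf)+(P_iP_j-P_{ij})(f-P_{ij}f),
\]
and $\|f-P_iP_jf\|\le2N\Delta(f)$, so $\|f-P_{ij}f\|\le4N\Delta(f)$. The commutator $[P_i,P_j]$ kills $P_{ij}f$, and $(1-P_i)P_j=P_j(1-P_i)+[P_j,P_i]$. Hence
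\[
\|[P_i,P_j]f\|\le8\eta N\Delta(f),\qquad \Delta(P_jf)\le5N\Delta(f).
\]
The product $T=P_0P_1P_2$ satisfies $(1-P_0)T=0$ and
\[
(1-P_1)T=[P_0,P_1]P_1P_2,\qquad (1-P_2)T=[P_0,P_2]P_1P_2+P_0[P_1,P_2]P_2 .
\]
Therefore $\Delta(Tf)\le240\eta N^3\Delta(f)\le\Delta(f)/2$. Since $\|Tf-f\|\le3N^2\Delta(f)$, the powers $T^k$ converge in norm, at a rate that depends only on $M$. The limit is a projection onto the vectors fixed by all the $P_i$. As $\widetilde Z$ and its links are connected, these vectors are the constant maps with a $G$-invariant value.

For $\xi\in E$, let $\hat\xi\in W$ be such that $J_0\hat\xi$ is constant with value $\xi$. Then $(J_0T^k\hat\xi)(1)=\pi(m_k)\xi$, for a finitely supported probability measure $m_k$ that depends only on the labelling. The limit of $\pi(m_k)$ has invariant values and fixes the invariant vectors.
\end{proof}

\section{The group and its coned-off complex}\label{group}

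\subsection{A relative presentation}
The construction takes as input a group $P$, finite symmetric subsets $B_0\subseteq B_1\subseteq\cdots$ with union $P$, and primes $q_j\ge300$. We require the following for all $j\ge0$.
\begin{enumerate}
\item[(a)] $B_jB_j\subseteq B_{j+1}$ and $|B_j|\ge q_j^{12}$.
\item[(b)] $\langle B_0\rangle$ is generated by a subset $S\subseteq B_0$ with $1\in S$ and $|S|=300$.
\item[(c)] $\langle B_{j+1}\rangle=\langle B_j,c_j\rangle$ for some $c_j\in B_{j+1}$.
\end{enumerate}
Put $Z_j=Z(q_j)$ and orient its edges. The \emph{letters of level $j$} are the edges of $Z_j$ and one further letter $x_j$. Let $G$ be the quotient of the free product of $P$ and the free group on all the letters by the following \emph{relations of level $j$}, for $j\ge0$.
\begin{enumerate}
\item[(R0)] The boundary of each triangle of $Z_j$ is trivial.
\item[(R1)] Each of $x_{j-1}$ (if $j\ge1$), $x_{j+1}$ and $x_{j+1}c_j$, and each edge of $Z_j$, equals a word of the form
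\[
x_jb_1x_jb_2\cdots x_jb_{99}x_j,\qquad b_i\in B_j .
\]
All the coefficients $b_i$ in all these words of level $j$ are pairwise distinct. In the words for $x_{j-1}$, $x_{j+1}$ and $x_{j+1}c_j$, they lie in $S$.
\item[(R2)] $x_jb=w_{j,b}$ for $b\in S$, where the $w_{j,b}$ are the closed paths in $Z_j$ given by Lemma \ref{trails}.
\end{enumerate}
There are enough coefficients for (R1), since $297\le|S|$ and $99(3+3q_j^{11})\le q_j^{12}$.

\begin{lemma}\label{generation}
The group $G$ is generated by $S\cup\{x_0\}$, and $|x_j|\le2\cdot100^j$ for this generating set. For each $j$, the letters define a full labelling of $Z_j$ in $G$.
\end{lemma}

\begin{proof}
By (R1) the subgroup $\langle S,x_j\rangle$ does not depend on $j$. It contains every $x_j$ and every $c_j$, hence $P$, and hence every edge. So it equals $G$. By (R1) again, $|x_{j+1}|+1\le100(|x_j|+1)$. Finally the closed paths in (R2) have labels $x_jS$, and these generate $G$.
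\end{proof}

\subsection{Corners}
Each relation in (R1) and (R2) has the form $yb=w$. Here $y$ is a letter, $b\in P$, and $w$ is a word with at least $100$ letters. We call $b^{-1}y^{-1}w$ a \emph{long relator}.

A \emph{corner} of a relator is a place between two cyclically consecutive letters. It carries a coefficient in $P$, possibly trivial. In a long relator, the two corners next to $y^{-1}$ are \emph{flat} and receive the angle $\pi$. The other corners are \emph{bent} and receive the angle $0.8\pi$. The corners of the triangles (R0) receive the angle $0.3\pi$.

Let $\Lambda$ be the metric graph whose vertices are the pairs formed by an element of $P$ and an end of a letter. For every corner $y\,b\,y'$ between oriented letters, and every $g\in P$, an edge joins $(g,\text{terminal end of }y)$ to $(gb,\text{initial end of }y')$. The length of this edge is the angle of the corner. The relations were chosen so that no bent corner is repeated, following Wise's version of the Rips construction \cite{Wi}.

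\begin{lemma}\label{girth}
Every embedded cycle of $\Lambda$ has length at least $2\pi$.
\end{lemma}

\begin{proof}
Divide the letters into classes: each $x_j$ forms one class, and the edges of each $Z_j$ form one class. Flat corners join different classes, and no other corners do. So a cycle through a flat corner passes through at least two. It remains to treat the cycles that stay in one class.

The part of $\Lambda$ over $x_j$ is bipartite, and it has no multiple edges because the coefficients in (R1) are distinct. Its cycles have length at least $3.2\pi$.

The part over $Z_j$ is a disjoint union of copies of $\Theta$, with extra edges coming from (R2). Each extra edge joins two vertices that are at least $4$ edges apart in one copy of $\Theta$. No two extra edges share a vertex, since the paths $w_{j,b}$ together use no edge twice. A cycle with no extra edge has length at least $8\cdot0.3\pi$. With one extra edge it has length at least $0.8\pi+4\cdot0.3\pi$. With two or more it has length at least $2(0.8\pi+0.3\pi)$.
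\end{proof}

We use the weight test of Bogley and Pride \cite{BP}, in the following form. Suppose that no relator is a cyclic permutation of its inverse, that the sum of $\pi-\text{angle}$ over the corners of each relator is at least $2\pi$, and that all cycles of $\Lambda$ have length at least $2\pi$. Then $P$ embeds in $G$. The first two conditions are clear here, and the third is Lemma \ref{girth}. From now on we view $P$ as a subgroup of $G$.

\subsection{The coned-off complex}
Let $\hX$ be the complex with vertex set $G/P$, with an edge from $gP$ to $gyP$ for each $g\in G$ and each letter $y$, and with a $2$-cell for each $g\in G$ and each relator. It is obtained from a Cayley complex of $G$ by collapsing the cosets of $P$, so it is simply connected. Its vertex links are copies of $\Lambda$. Subdivide the cell of each long relator into triangles, by joining a new vertex, its \emph{apex}, to all its corners.

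\begin{prop}\label{cat}
The complex $\hX$ has a $G$-invariant $\mathrm{CAT}(-1)$ metric, made of hyperbolic triangles of finitely many shapes. The elements $x_0x_1$ and $x_2x_3$ generate a free group of rank two whose orbit maps to $\hX$ are quasi-isometric embeddings. If $P$ is torsion-free, so is $G$.
\end{prop}

\begin{proof}
Give every letter a small length $\lambda$, and make the triangles (R0) equilateral. The bent corners cut the boundary of a long relator into at least $99$ sides, one of length $3\lambda$ and the others of length $\lambda$. Build the cell from isosceles triangles that have these sides as bases and have legs of length $10\lambda$.

When $\lambda$ is small, all angles are close to their Euclidean values. The angles of the equilateral triangles then exceed $0.3\pi$, the base angles exceed $0.4\pi$, and the angles at the apex exceed $0.09$. The total angle at an apex is therefore more than $2\pi$, and every corner has at least the angle assigned to it above. By Lemma \ref{girth} the link condition holds, so $\hX$ is $\mathrm{CAT}(-1)$ \cite[Chapter II.5]{BH}.

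Letters of different classes make an angle of at least $\pi$. In a reduced word in $x_0x_1$ and $x_2x_3$, consecutive letters always have different classes, so such a word labels a geodesic. Finally, a finite subgroup of $G$ fixes a point of $\hX$, and point stabilizers are trivial or conjugate to $P$.
\end{proof}

\section{An action that is proper on a locally finite graph}
We make $\hX$ locally finite by replacing each vertex $gP$ by a horoball and attaching the letters of level $j$ at depth $j$. The horoballs are those of Groves and Manning \cite{GM}, except that the sets $B_j$ need not be balls.

\begin{defi}
For $gP\in G/P$, the \emph{horoball} over $gP$ has vertex set $gP\times\N$. It has vertical edges from $(u,j)$ to $(u,j+1)$, and horizontal edges from $(u,j)$ to $(ub,j)$ for $b\in B_j\setminus\{1\}$.

The graph $X$ is the union of all the horoballs and all the apices of $\hX$, with two further kinds of edges. For each $g\in G$ and each letter $y$ of level $j$, there is an edge from $(g,j)$ to $(gy,j)$. For each letter on the boundary of the cell of a long relator, the apex of the cell is joined to the endpoint of the corresponding edge that comes first when the relator is read.
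\end{defi}

Collapsing every horoball to a point maps $X$ equivariantly onto the $1$-skeleton of the subdivided complex $\hX$. Each edge of $\hX$ has exactly one lift. Each corner of a relator lifts to a path of length at most $2$ in a horoball, made of at most one vertical and one horizontal edge. So the boundary of each triangle of $\hX$ lifts to a loop of length at most $5$.

\begin{lemma}\label{horoball}
A loop of length $n$ in a horoball can be filled with at most $2n$ loops of length at most $5$.
\end{lemma}

\begin{proof}
Remove backtracks, and let $j$ be the smallest level met by the loop. Take a maximal run of $k\ge1$ horizontal edges at level $j$. Since $B_jB_j\subseteq B_{j+1}$, we can push this run across $\lceil k/2\rceil$ loops of length at most $5$, to a run of at most $\lceil k/2\rceil$ edges at level $j+1$. If the run was the whole loop, then $k\ge2$ and the length drops by at least $\lfloor k/2\rfloor$. Otherwise the two vertical edges at its ends also disappear. In both cases we used at most two loops for each unit of length gained, and we conclude by induction.
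\end{proof}

\begin{prop}\label{graph}
The graph $X$ is connected, locally finite and hyperbolic, and $G$ acts on it properly and non-elementarily. For the base vertex $(1,0)$ we have $D(r)\le3|B_r|$.
\end{prop}

\begin{proof}
A vertex $(g,j)$ meets at most $|B_j|+1$ edges of its horoball and at most $6q_j^{11}+2$ edges given by letters. It also meets one edge to an apex for each occurrence of a letter of level $j$ in a long relator, and there are at most $304q_j^{11}+603$ such occurrences. Its valence is thus at most $3|B_j|$. An apex of level $j$ has valence at most $q_j^{11}+1$. The level changes by at most $1$ along an edge, which gives the bound on $D$. The action is free on vertices, so it is proper.

We now check a linear isoperimetric inequality. Let $c$ be a loop of length $n$ in $X$, and fill its image in $\hX$ by a reduced van Kampen diagram. The angle at each interior vertex of the diagram is at least $2\pi$, and the areas of the triangles of $\hX$ are bounded below. By the Gauss--Bonnet formula the diagram has $O(n)$ triangles.

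Remove a small neighbourhood of each vertex of the diagram. Map the truncated triangles to their lifts in $X$, and map the outer boundary to $c$. Each vertex of the diagram leaves a hole, which is bounded by lifts of corners and subpaths of $c$. The boundary of a hole lies in a single horoball, or is reduced to an apex. These boundaries have total length $O(n)$, and Lemma \ref{horoball} fills them. So $c$ is filled by $O(n)$ loops of length at most $5$, and $X$ is hyperbolic \cite[Theorem III.H.2.9]{BH}.

The map $X\to\hX$ is Lipschitz. The free group of Proposition \ref{cat} is therefore quasi-isometrically embedded in $X$, and the action is non-elementary.
\end{proof}

\section{Graphs of subexponential valence}\label{subexp}
In this section $X$ is any connected locally finite hyperbolic graph with $\log D(r)=o(r)$, and $G$ is any finitely generated group acting on it. We write $d_G$ for the word metric, and we choose an integer $M\ge1$ such that every generator moves $o$ by at most $M$. Let $(a|b)_v=\frac12(d(a,v)+d(b,v)-d(a,b))$, and fix an integer $\delta\ge1$ such that, for all vertices,
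\begin{equation}\label{four}
(a|c)_v\ge\min\{(a|b)_v,(b|c)_v\}-\delta .
\end{equation}
Every geodesic $[a,b]$ then satisfies $(a|b)_v\le d(v,[a,b])\le(a|b)_v+3\delta$.

The \emph{depth} of a vertex $v$ is $h(v)=d(v,Go)$. Applying \eqref{four} along a word geodesic, by repeated halving, gives the usual divergence estimate: for $x\ne y$ in $G$,
\begin{equation}\label{divergence}
(xo|yo)_v\ge h(v)-M-\delta\lceil\log_2d_G(x,y)\rceil .
\end{equation}

\subsection{Cells}
\begin{defi}
The \emph{state} of a vertex $z$ at a vertex $v$ is the function $u\mapsto d(u,z)-d(v,z)$ on the ball $B(v,10\delta)$. A \emph{cell} is a pair $(v,C)$, where $C$ is the non-empty set of all vertices that have a given state at $v$. We say that this cell is \emph{located} at $v$.
\end{defi}

If $d(v,z)<10\delta$, then the cell of $z$ at $v$ is $\{z\}$. Indeed, if $z'$ has the same state, the function $d(\cdot,z')$ has a local minimum at $z$, which forces $z'=z$. The next lemma is the mechanism behind Cannon's cone types.

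\begin{lemma}\label{state}
If $z$ and $z'$ have the same state at $v$, and $(u|z)_v\le\delta$, then
\[
d(u,z)-d(v,z)=d(u,z')-d(v,z').
\]
\end{lemma}

\begin{proof}
We may assume that $d(v,z)\ge10\delta$. The vertex of $[v,z]$ at distance $10\delta$ from $v$ lies on a geodesic from $v$ to $z'$, so $(z|z')_v\ge10\delta$. By \eqref{four} we get $(u|z')_v\le2\delta$. Thus both $[u,z]$ and $[u,z']$ meet $B(v,10\delta)$. Each side of the claimed equality is then the minimum, over $w$ in this ball, of $d(u,w)$ plus the value of the state at $w$.
\end{proof}

A cell $(v,C)$ is \emph{outgoing from} a vertex $a$ if $(a|z)_v=0$ for some $z\in C$. By Lemma \ref{state}, this then holds for all $z\in C$.

\begin{lemma}\label{cut}
Let $a$ be a vertex and let $(v,C)$ be a cell. Then $C$ is a finite disjoint union of sets $C'$, where $(v',C')$ is a cell outgoing from $a$ such that, for $z\in C'$,
\[
(a|v)_{v'}\le12\delta,\qquad d(v,v')\le(a|z)_v+13\delta .
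\]
Moreover, either $C'=\{v'\}$ or $d(a,v')\ge(v|z)_a+10\delta$.
\end{lemma}

\begin{proof}
Enumerate the vertices of $X$. For $z\in C$ put
\[
n(z)=\min\{d(a,z),\ \lceil(v|z)_a\rceil+10\delta\}.
\]
Let $v(z)$ be the first vertex at distance $n(z)$ from $a$ that lies on a geodesic from $a$ to $z$. Write $n=n(z)$ and $v'=v(z)$. Every vertex $u$ satisfies
\begin{equation}\label{identity}
(u|a)_{v'}-(u|z)_{v'}=n-(u|z)_a .
\end{equation}
Since $(a|z)_{v'}=0$, it follows from \eqref{four} and \eqref{identity} that $(u|z)_{v'}\le\delta$ whenever $(u|z)_a\le n$.

We claim that every $z'$ in the cell of $z$ at $v'$ lies in $C$ and satisfies $v(z')=v'$. This is clear if $v'=z$. Otherwise $(u|z)_a\le n$ for all $u\in B(v,10\delta)\cup B(a,n)$. By Lemma \ref{state}, the function $d(\cdot,z)-d(\cdot,z')$ is constant on this union. So $z$ and $z'$ have the same state at $v$, and $(v|z)_a=(v|z')_a$. Also, the geodesics from $a$ to $z$ and to $z'$ pass through the same vertices of $B(a,n)$. The claim follows, and these cells partition $C$.

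Taking $u=v$ gives $(v|z)_{v'}\le\delta$, and then \eqref{identity} gives $(a|v)_{v'}\le12\delta$. Finally $d(v,v')=(a|z)_v+(a|v)_{v'}+(z|v)_{v'}$. The partition is finite because $v'$ stays near $[a,v]$.
\end{proof}

\subsection{A norm for each base point}
Fix $s>0$, and put
\[
\rho(v)=\big\lfloor2^{(h(v)-M)/\delta-3}\big\rfloor .
\]
For $x\in G$ and a cell $(v,C)$, let $k_x(v,C)\in\N\cup\{\infty\}$ be the word distance from $x$ to the set of $y\in G$ such that the cell is outgoing from $yo$. Call the cell \emph{active for $x$} if $k_x(v,C)\le\rho(v)$.

Cells outgoing from $xo$ are active for $x$. Conversely, an active cell is almost outgoing:
\begin{equation}\label{active}
(xo|z)_v\le\delta\quad\text{for all }z\in C .
\end{equation}
Indeed, suppose that the cell is outgoing from $yo$, with $1\le d_G(x,y)\le\rho(v)$. Then $(xo|yo)_v\ge2\delta$ by \eqref{divergence}, and \eqref{active} follows from \eqref{four} and $(yo|z)_v=0$.

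For a finitely supported function $f$ on the vertices, write $f(C)=\sum_{z\in C}f(z)$ and set
\[
\|f\|_x^2=\sum_{(v,C)\text{ active for }x}w_x(v,C)\,|f(C)|^2,\qquad w_x(v,C)=e^{s(d(xo,v)-k_x(v,C))} .
\]
The sum is finite by \eqref{active}. It defines a Euclidean norm, because all the cells $(z,\{z\})$ are active.

\begin{prop}\label{change}
There is a constant $C_s$ such that, for all $x,y\in G$ and all $f$,
\[
\|f\|_y^2\le C_s\,e^{s(M+1)d_G(x,y)}\,\|f\|_x^2 .
\]
\end{prop}

\begin{proof}
Put $K=20\delta$, and define
\[
m(h)=(D(h+30\delta)+1)^{30\delta},\qquad \beta(h)=m(h)\,(20\delta+1)^{m(h)} .
\]
At most $\beta(h)$ cells are located within distance $K$ of a vertex of depth at most $h$. Our hypothesis on $D$ gives $\log\beta(h)=e^{o(h)}$. Since $\rho$ is exponential in the depth, we obtain
\begin{equation}\label{counts}
\sup_v\beta(h(v)+K)^2e^{-s\rho(v)}<\infty,\qquad
\log\beta(M+\delta\lceil\log_2R\rceil)=o(R).
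\end{equation}
Let $R=d_G(x,y)\ge1$. We divide the cells $(v,C)$ that are active for $y$ into three families.

\smallskip
(1) \emph{Cells that are also active for $x$.} These satisfy $w_y\le e^{s(M+1)R}w_x$, which is the required bound.

\smallskip
(2) \emph{Cells that are not active for $x$, with $(xo|yo)_v>2\delta$.} Here $k_y>\rho(v)-R$. By \eqref{active} for $y$ and by \eqref{four}, we have $(xo|z)_v\le2\delta$ for all $z\in C$. Lemma \ref{cut} with $a=xo$ therefore cuts $C$ into at most $\beta(h(v))$ cells $(v',C')$, outgoing from $xo$, with $d(v,v')\le K$. By the Cauchy--Schwarz inequality,
\[
w_y(v,C)|f(C)|^2\le e^{s(M+1)R+sK}\,\beta(h(v))\,e^{-s\rho(v)}\sum_{(v',C')}w_x(v',C')|f(C')|^2 .
\]
A given cell $(v',C')$ is used by at most $\beta(h(v'))$ cells $(v,C)$, and $h(v')\le h(v)+K$ for each of them. By the first part of \eqref{counts}, this family contributes at most a constant times $e^{s(M+1)R}\|f\|_x^2$.

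\smallskip
(3) \emph{Cells that are not active for $x$, with $(xo|yo)_v\le2\delta$.} Cut $C$ in the same way. The pieces satisfy
\[
(xo|yo)_{v'}\le(xo|v)_{v'}+(xo|yo)_v\le14\delta .
\]
So $v$ and all the $v'$ lie within distance $K$ of a fixed geodesic $[xo,yo]$. By \eqref{divergence}, at most
\[
n_R=(MR+1)\,\beta(M+\delta\lceil\log_2R\rceil)
\]
cells are located there. We have $w_y(v,C)\le e^{s(MR+K)}$ and $w_x(v',C')\ge1$. This family thus contributes at most $n_R^2e^{s(MR+K)}\|f\|_x^2$. By the second part of \eqref{counts}, $n_R^2=O(e^{sR})$.
\end{proof}

\subsection{The representation}
Let $\mathcal H$ be the completion of the finitely supported functions for the norm $\|\cdot\|_1$ attached to $1\in G$. The formula $(\pi(g)f)(z)=f(g^{-1}z)$ satisfies $\|\pi(g)f\|_{gx}=\|f\|_x$. By Proposition \ref{change} it defines a representation on $\mathcal H$ with
\begin{equation}\label{growth}
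\|\pi(g)\|^2\le C_se^{s(M+1)|g|}.
\end{equation}
By Lemma \ref{cut}, the functional $f\mapsto f(C)$ extends continuously to $\mathcal H$ for every cell $(v,C)$. Summing over the finitely many cells located at $o$, we see that the \emph{mass} $\sum_zf(z)$ extends as well. The mass is $G$-invariant.

\begin{prop}\label{mass}
If $G$ has at least two limit points in $\partial X$, then every invariant vector of $\mathcal H$ has mass zero.
\end{prop}

\begin{proof}
Let $f$ be invariant, so that $\|f\|_x=\|f\|_1$ for all $x$. Then every cell $(v,C)$ outgoing from $xo$ satisfies
\begin{equation}\label{decay}
|f(C)|^2\le e^{-s\,d(xo,v)}\|f\|_1^2 .
\end{equation}
Choose sequences $x_no$ and $y_no$ that converge to distinct points of $\partial X$. There is $E\ge0$ such that $(x_no|y_no)_o\le E$ for all $n$.

Start from the cells located at $o$, and apply Lemma \ref{cut} repeatedly with $a=o$. This gives a finite partition of the vertex set into cells $(v,C)$ outgoing from $o$, each of which is a singleton or has $d(o,v)>E+2\delta$. It suffices to show that $f(C)=0$ for each of them.

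By \eqref{four}, after passing to a subsequence and possibly exchanging the two sequences, we have $(x_no|v)_o\le E+\delta$. If $C$ is not a singleton, then $(z|v)_o>E+2\delta$ for all $z\in C$, and so $(x_no|z)_o\le E+2\delta$. In either case $(x_no|z)_v$ is bounded independently of $n$ and of $z\in C$. Lemma \ref{cut} now cuts $C$ into a bounded number of cells outgoing from $x_no$, all located in a fixed ball. Letting $n\to\infty$ in \eqref{decay} gives $f(C)=0$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Let $P=H*F_2$, where $H$ is trivial or is a two-generated group containing the given countable group. Choose $S\subseteq P$ with $300$ elements, containing $1$, generators of $H$ and a basis of $F_2$. Let $B_j$ be the ball of radius $r_j=100^{j+1}$ in $P$ for the generating set $S$, and take $c_j=1$. Then $|B_j|\ge3^{r_j}$. By Bertrand's postulate there is a prime $q_j$ with
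\[
\tfrac12\,3^{r_j/12}\le q_j\le3^{r_j/12},
\]
and $q_j\ge300$. Conditions (a)--(c) of Section \ref{group} hold. Let $G$ and $X$ be the resulting group and graph. The group $G$ contains $H$. Lemma \ref{generation} and Propositions \ref{cat} and \ref{graph} give all the other assertions except strong property (T).

By (R1) and Lemma \ref{generation}, every edge $e$ of $Z_j$ has word length
\[
|e|\le100|x_j|+99r_j\le101r_j\le C_0\log q_j
\]
for a numerical constant $C_0$. Given $p$, set $s=\kappa/(16C_0)$. Let $c\ge0$, and suppose that $\|\pi(g)\|\le e^{s|g|+c}$ for all $g$. The labels of $Z_j$ then have norm at most $M_j=e^cq_j^{\kappa/16}$. Since $q_j\to\infty$, there is $j$, depending only on $p$ and $c$, such that
\[
960M_j^8=960e^{8c}q_j^{\kappa/2}\le q_j^{\kappa}.
\]
The labelling of $Z_j$ is full, so Proposition \ref{average} provides the measures required by Definition \ref{def:strong}.
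\end{proof}

\begin{proof}[Proof of Theorem \ref{slow}]
Take $s=2\varepsilon/(M+1)$ in Section \ref{subexp}. The vectors of mass $1$ form an invariant closed affine hyperplane of $\mathcal H$. The action on it has the required growth by \eqref{growth}, and it has no fixed point by Proposition \ref{mass}.

Suppose that $G$ had strong property (T), and take $\varepsilon$ small. Applying Definition \ref{def:strong} to the trivial representation shows that $\sum_gm_k(g)\to1$. The images under $\pi(m_k)$ of the Dirac mass at $o$ would then converge to an invariant vector of mass $1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flp}]
Choose integers $k_j\to\infty$ with $k_0=100$, $k_{j+1}-k_j\in\{0,1\}$ and $2^{k_j}=O(\omega(j))$. Let $P$ be the increasing union of the groups $B_j=(\Z/2)^{k_j}$. Let $q_j$ be the largest prime with $q_j^{12}\le2^{k_j}$, so that $q_j\ge317$ and $q_j\to\infty$. Conditions (a)--(c) hold, and Proposition \ref{graph} gives a proper non-elementary action with $D(r)=O(\omega(r))$.

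Consider an affine action $\xi\mapsto\pi(g)\xi+b(g)$ on an $L^p$-space $E$, with $\sup_g\|\pi(g)\|\le L$ and $L\ge1$. Choose $j$ such that $960(L+1)^8\le q_j^{\kappa}$. For $t>0$, the formula
\[
\pi_t(g)(\xi,\lambda)=(\pi(g)\xi+t\lambda\,b(g),\ \lambda)
\]
defines a linear representation on the $\ell^p$-sum of $E$ and the scalars. If $t$ is small, then $\|\pi_t(e)\|\le L+1$ for the finitely many oriented edges $e$ of $Z_j$. By Proposition \ref{average}, the vectors $\pi_t(m_k)(0,1)$ converge to an invariant vector. It has the form $(\xi,1)$, and $\xi/t$ is a fixed point of the affine action.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sep}]
Take the group given by Theorem \ref{flp} for $\omega(r)=r+1$, and apply Theorem \ref{slow}.
\end{proof}

\end{document}
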